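\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Rem}[Theorem]{Remark}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\val}{\mathrm{val}}

\title[On the intractability of master equations]{On the intractability of mean field games master equations with common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how hard it is to compute the solution of a MFG master equation when it is monotone and globally well posed. We first consider a finite state space, a quadratic Hamiltonian and a linear, symmetric, strongly monotone coupling. Approximating the solution at one point takes polynomial time without common noise, and is PSPACE-complete with it. Unless $\mathrm{PSPACE}\subset\mathrm{P/poly}$, neural networks of polynomial size cannot approximate this solution, even on average. We then consider the second order master equation over the three dimensional torus, with Brownian noises and a smooth monotone coupling. There we prove PSPACE-hardness as well as an unconditional bound: any randomized algorithm needs $2^{N^c}$ evaluations of the coupling, where $N$ bounds its derivatives and the number of moments on which it depends.
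\end{abstract}

\tableofcontents

\section*{Introduction}
This paper shows that common noise makes mean field games (MFG in short) master equations computationally intractable, even when they are monotone and have a unique global Lipschitz solution. We prove this in two settings. The first one is a finite state space with common shocks, where we identify the complexity exactly. The second one is the usual master equation on the set of probability measures, with additive Brownian noises.\\

The master equation describes the value of a player in a MFG \cite{LL} as a function of her state and of the distribution of the other players. Under the monotonicity condition of Lasry and Lions, it is well posed on any time interval \cite{CDLL,BLL19}. Bertucci, Lasry and Lions \cite{BLL} showed that, with or without monotonicity, the solution is uniquely defined as long as it is Lipschitz continuous. The main application they propose is numerical: a Lipschitz solution produced by a black box, such as a neural network, has to be the right one. This leaves open whether an efficient method can produce it, and whether a small network can represent it.\\

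Without common noise, the value at one distribution is obtained from a single forward-backward system. With common noise, the distribution is random and cannot be removed from the unknowns. Moll and Ryzhik \cite{MR} argue that the resulting equation suffers from an extreme curse of dimensionality, and that agents cannot be expected to solve it. On the other hand, a monotone game is a monotone variational inequality, and a monotone potential game is a convex program. Such problems are usually tractable. Many schemes have been proposed, based on trees \cite{CCD}, on monotone operator methods \cite{Mey} or on neural networks \cite{CLZ,HCL,WLL}. For McKean--Vlasov equations, multilevel methods do overcome the curse of dimensionality \cite{HKN}.\\

The lower bounds we know of do not decide between these two views. Computing MFG equilibria is PPAD-complete \cite{YGH}, but for games which are not monotone. Several stochastic control problems are PSPACE-hard \cite{Pap,PT,CFLS,DS} or need exponentially many samples \cite{KMN}. In those problems, the controller acts on an exponentially large state, on her own information, or on the law of the future noise. A player of a finite state MFG has few states and no influence on the population. For convex multistage problems with exogenous noise, intractability is expected \cite{SN}, but PSPACE-hardness was left open in \cite{DS}.\\

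We prove that monotonicity does not help. For finite state games with a quadratic Hamiltonian and a linear coupling of condition number at most $3$, the solution is Lipschitz continuous with constant $5t$. Yet common shocks move the computation of one of its values from polynomial time to PSPACE-completeness (Theorem \ref{thm:finite}). They also rule out approximation by small networks, under a standard assumption of complexity theory (Corollary \ref{cor:nn}). On the torus $\T^3$, for the equation of \cite{CDLL} with $H(p)=|p|^2/2$, we obtain PSPACE-hardness and an exponential lower bound which relies on no conjecture (Theorem \ref{thm:torus}). To our knowledge, these are the first results of this type for monotone MFG.\\

The proofs use the interactive protocol behind the equality $\mathrm{IP}=\mathrm{PSPACE}$, due to Lund, Fortnow, Karloff and Nisan \cite{LFKN}, Shamir \cite{Sh92} and Shen \cite{Shen}, and an iteration of Shamir's secret sharing \cite{Sh79}. Our observation is that the memory of these protocols splits into two parts. The part which the prover influences has polynomially many states, so that it fits in the state of one player. The rest is the list of past coin tosses, which the population can record when it is moved by a common noise. Because the second part is not controlled, the coupling can be made monotone without changing the answer.\\

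Section \ref{sec:coin} presents the discrete games on which everything rests. Section \ref{sec:finite} treats the finite state space and Section \ref{sec:torus} the set of probability measures. Section \ref{sec:comments} contains comments and an application to stochastic linear programming. The upper bounds are proved in the appendix.

\section{A game against coins}\label{sec:coin}
We refer to \cite{AB} for complexity theory. PSPACE is the class of problems which can be solved with polynomial memory, and it contains NP. P/poly is the class of problems solved by Boolean circuits of polynomial size. By a \emph{formula} we mean a string of quantifiers over Boolean variables, followed by a conjunction of clauses with at most three literals. We use two classical facts \cite[Chapter 4]{AB}. Deciding whether a closed formula is true is PSPACE-complete. For every language in PSPACE, one can build in time polynomial in $k$ a formula with $k$ free variables which defines its words of length $k$.

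\subsection{Definition}
Let $q$ be a prime and $\Fq$ the field with $q$ elements. The \emph{coins} $r_1,r_2,\dots$ are independent random elements of $\Fq$ with a common law. We denote by $p$ the largest atom of this law.

\begin{Def}
A coin game with $J$ rounds consists of a finite set $Z$ of positions and of rules $\ell_j(z,z';r_{1-n},\dots,r_j)\in\{0,1\}$, $1\le j\le J$. It is played from a position $z_0$ and an input $x=(r_{1-n},\dots,r_0)\in\Fq^n$. In round $j$, the player sees $r_j$ and chooses $z_j\in Z$. The move is legal if $\ell_j(z_{j-1},z_j;r_{1-n},\dots,r_j)=1$. She wins if her $J$ moves are legal. The game is local if each $\ell_j$ depends on the $r_i$ only for $i$ in a given set $I_j$ with at most four elements.
\end{Def}

The best probability of winning is $\val(z_0,x)=v_0(z_0;x)$, where $v_J=1$ and
\[
v_{j-1}(z;r_{\le j-1})=\E_{r_j}\Big[\max_{z'}\ell_j(z,z';r_{\le j})\,v_j(z';r_{\le j})\Big].
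\]
Additional information is useless if it says nothing about future coins. Indeed, let $(\mathcal G_j)$ be a filtration such that $(r_j,z_j)$ is $\mathcal G_j$-measurable and $r_{j+1}$ is independent of $\mathcal G_j$. Then $v_j(z_j;r_{\le j})$, multiplied by the indicator that the first $j$ moves are legal, is a supermartingale. Hence
\begin{equation}\label{eq:val}
\PP(\text{the $J$ moves are legal})\le \val(z_0,x).
\end{equation}

\subsection{Games which encode formulas}
The next result is Shen's protocol \cite{Shen}, arranged so that every message has bounded degree and every test reads few coins.

\begin{Prop}\label{prop:qbf}
Let $\Psi$ be a formula. There are integers $n$ and $J$, polynomial in its length, with the following property. For every prime $q$, one can tabulate, in time polynomial in $q$ and in the length of $\Psi$, a local game with $J$ rounds, $q^4$ positions and input in $\Fq^n$. There are positions $(z^v)_{v\in\Fq}$ and a polynomial $P:\Fq^n\to\Fq$, of degree at most $3$ in each variable, such that:
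\begin{itemize}
\item For $x\in\{0,1\}^n$, $P(x)$ is the truth value of $\Psi$ when its free variables are the first coordinates of $x$.
\item For $x\in\Fq^n$, $\val(z^v,x)=1$ if $v=P(x)$, and $\val(z^v,x)\le 3Jp$ otherwise.
\end{itemize}
\end{Prop}
\begin{proof}
\textbf{Step 1: A chain of polynomials.} Replace the occurrences of each variable $y$ by new variables $y_1,\dots,y_s$, quantified existentially and innermost, and add the clauses $y\Rightarrow y_1$, \dots, $y_s\Rightarrow y$. The formula is equivalent, and each of its $n$ variables now occurs in at most three clauses.

Starting from $P_0=1$, we define $P_k$ from $P_{k-1}$ by one of four operations. Each one has an index $i=i_k$. Writing $g(t)$ for the value of $P_{k-1}$ at $x$ with $x_i$ replaced by $t$, they define $P_k(x)$ as
\[
C(x)g(x_i),\qquad (1-x_i)g(0)+x_ig(1),\qquad g(0)g(1),\qquad 1-(1-g(0))(1-g(1)).
\]
Here $C$ is the multilinear polynomial which agrees with a clause on Boolean points, and $x_i$ is one of its variables. We first apply the first operation to every clause. We then treat the quantifiers from the innermost to the outermost. For each of them, we apply the second operation to every variable, and then the third one (for $\forall x_i$) or the fourth one (for $\exists x_i$).

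The second operation preserves Boolean values, makes the degree in $x_i$ at most $1$, and raises no other degree. Hence all the $P_k$ have degree at most $3$ in each variable. The last one, $P=P_{J-1}$, has the required Boolean values, and $J$ is polynomial. In all cases $P_k(x)=\Phi_k(x,g)$, where $\Phi_k$ is explicit and depends on at most three coordinates of $x$.\\

\textbf{Step 2: The game.} Positions are the polynomials of one variable with degree at most $3$, and $z^v$ is the constant $v$. Let $x^1=x$. For $j<J$, let $x^{j+1}$ be $x^j$ with the coordinate $i_{J-j}$ replaced by $r_{j+1}$. The move of round $j<J$ is legal if
\[
z_{j-1}(r_j)=\Phi_{J-j}(x^j,z_j),
\]
and the last move is legal if $z_{J-1}(r_J)=1$. Each coordinate of $x^j$ is an $r_i$ with a deterministic index $i\le j$, so the game is local.

Call $j$-th claim the equality $z_{j-1}(r_j)=P_{J-j}(x^j)$. The first claim is $v=P(x)$, and the last move is legal exactly when the last claim is true. Let $g_j$ be the restriction of $P_{J-j-1}$ to the line through $x^j$ in the direction $i_{J-j}$. The claim $j+1$ reads $z_j(r_{j+1})=g_j(r_{j+1})$. If the claim $j$ is true, then $z_j=g_j$ is legal and makes the next claim true. If it is false, every legal $z_j$ differs from $g_j$. They then agree on at most three points, so the next claim is true with conditional probability at most $3p$.
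\end{proof}

\subsection{Games which hide a secret}
Let $R=\Fq\setminus\{0\}$ and assume here that the coins take values in $R$. A function $\omega:R^M\to\Fq$ is a \emph{sharing} of $s\in\Fq$ if either $M=0$ and $\omega=s$, or there is an affine function $g$ with $g(0)=s$ such that $\omega(r,\cdot)$ is a sharing of $g(r)$ for every $r\in R$. The pairs $(s,\omega)$ form a vector space.

To $\omega$ we associate a game without input, with $J=M+1$ rounds. Its $q^2$ positions are the affine functions, and $z_0=0$. The move of round $j\le M$ is legal if $z_j(0)=z_{j-1}(r_j)$. The last one is legal if $z_M(r_J)=\omega(r_2,\dots,r_J)$.

\begin{Prop}\label{prop:secret}
The value of this game is $1$ if $\omega$ is a sharing of $0$, and at most $Jp$ if $\omega$ is a sharing of $1$. If $s$ is uniform in $\{0,1\}$ and $\omega$ is a uniform sharing of $s$, then a randomized algorithm which reads fewer than $2^M$ values of $\omega$ finds $s$ with probability at most $1/2$.
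\end{Prop}
\begin{proof}
Following the recursive definition along $r_2,\dots,r_J$ gives elements $s_j$ and affine functions $g_j$, determined by $r_2,\dots,r_j$, such that $s_1=s$, $g_j(0)=s_j$, $s_{j+1}=g_j(r_{j+1})$ and $s_J=\omega(r_2,\dots,r_J)$. The first assertion follows as in the previous proof, with the claims $z_{j-1}(r_j)=s_j$. Indeed, two distinct affine functions agree on at most one point.

We next show by induction that, if $A\subset R^M$ has fewer than $2^M$ elements, then some sharing of $1$ vanishes on $A$. This is clear for $M=0$. Otherwise, let $a$ be a most frequent first coordinate in $A$ and set $g(t)=1-t/a$. Take $\omega(a,\cdot)=0$. For $r\neq a$, fewer than $2^{M-1}$ points of $A$ start with $r$. We take for $\omega(r,\cdot)$ the product of $g(r)$ with a sharing of $1$ which vanishes on them.

Adding this sharing is a bijection from the sharings of $0$ to those of $1$ which preserves the values on $A$. Thus, once the random choices of the algorithm are fixed, each possible list of questions and answers has the same probability for $s=0$ and for $s=1$.
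\end{proof}

\section{The case of a finite state space}\label{sec:finite}
\subsection{Setting and notation}
There are $N$ states and a set $E$ of directed edges. A player in the state $i$ chooses bounded predictable rates $\alpha_{ij}\ge0$ of jumping along the edges $(i,j)\in E$. If $m$ is the distribution of the population, she pays $\frac12\sum_j\alpha_{ij}^2+(Km)_i$ per unit of time. At the end she pays $g_i\in[0,1]$. The matrix $K$ is symmetric and
\begin{equation}\label{eq:K}
\tfrac12\,\mathrm{Id}\le K\le\tfrac32\,\mathrm{Id}.
\end{equation}
The game is thus potential and strongly monotone. The common noise is the one of \cite{BLL19,BLL}, with several kinds of shocks. We are given maps $S_1,\dots,S_Q$ from the set of states to itself. At the times of a Poisson process of intensity $\lambda\in[0,1]$, an index $r$ is drawn uniformly and all players are moved by $S_r$.

As in \cite{BLL}, $t$ is the remaining time. The master equation, set on the simplex $\Delta$ of probability vectors, is
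\begin{equation}\label{eq:mfgd}
\partial_tU-\langle B(m,U),\nabla_m\rangle U=\Theta[U](t,m),\qquad U(0,m)=g,
\end{equation}
where, the sums running over edges of $E$ and over shocks,
\[
\begin{aligned}
B_i(m,u)&=\sum_{(k,i)}m_k(u_k-u_i)_+-m_i\sum_{(i,j)}(u_i-u_j)_+,\\
\Theta[U]_i&=(Km)_i-\frac12\sum_{(i,j)}(U_i-U_j)_+^2-\frac\lambda Q\sum_r\big(U_i(t,m)-U_{S_r(i)}(t,(S_r)_\#m)\big).
\end{aligned}
\]
A \emph{Lipschitz solution} is a locally bounded function which is Lipschitz in $m$, locally uniformly in $t$, and such that
\begin{equation}\label{eq:char}
U(t,m)=g+\int_0^t\Theta[U](t-s,m_s)\,ds,\quad\text{where }\dot m_s=B(m_s,U(t-s,m_s)),\ m_0=m.
\end{equation}
By \cite[Theorem 1.7]{BLL}, there is a unique maximal Lipschitz solution, and it can be continued as long as it remains bounded and uniformly Lipschitz. That result is written for one shock and a smooth domain. Its contraction argument only uses that the domain is invariant under the characteristics and the shocks, and applies unchanged here.

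The following is the usual consequence of monotonicity. We need its explicit constant.

\begin{Prop}\label{prop:lip}
The Lipschitz solution of \eqref{eq:mfgd} is global and satisfies
\[
|U(t,m)|_\infty\le1+\tfrac32t,\qquad |U(t,m)-U(t,m')|_\infty\le5t\,|m-m'|_1 .
\]
Moreover, let $(m_s)$ start from $m$, follow the equation in \eqref{eq:char} between shocks, and be pushed forward by each shock. Then, for a player $X$ starting from $i$,
\begin{equation}\label{eq:control}
U_i(t,m)=\min_\alpha\E\Big[\int_0^t\Big(\frac12\sum_j\alpha_{X_sj}^2+(Km_s)_{X_s}\Big)ds+g_{X_t}\Big].
\end{equation}
\end{Prop}
\begin{proof}
Let $t$ be smaller than the maximal time. Between shocks, $U(t-s,m_s)$ has derivative $-\Theta[U]$. Hence the process $U_{X_s}(t-s,m_s)$, increased by the running cost paid up to time $s$, is a submartingale. It is a martingale for the rates $(U_i-U_j)_+$. This proves \eqref{eq:control} and the first bound. With these rates and $X_0$ of law $m$, the law of $X_s$ given the shocks is $m_s$.

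Let $(m_s)$ and $(m'_s)$ be driven by the same shocks and set $I=\E\int_0^t|m_s-m'_s|_2^2ds$. Let $d=|U(t,m)-U(t,m')|_\infty$. By \eqref{eq:control}, $d\le\frac32\sqrt{tI}$. Using the optimal control of each population against the other one, and adding the two inequalities, we get
\[
d\,|m-m'|_1\ge\langle U(t,m)-U(t,m'),m-m'\rangle\ge\E\int_0^t\langle K(m_s-m'_s),m_s-m'_s\rangle ds\ge\frac I2 .
\]
Thus $d\le\frac92t|m-m'|_1$, and the solution is global.
\end{proof}

\subsection{The main result}
An \emph{instance} consists of rational data $(E,K,g,S,\lambda)$ as above, a state $i$, a rational point $m\in\Delta$, an integer horizon $T$ and an accuracy $\varepsilon$. The task is to compute $U_i(T,m)$ up to $\varepsilon$. The \emph{size} of the instance is the length of the data plus $T+1/\varepsilon$.

\begin{Theorem}\label{thm:finite}
The following holds.
\begin{itemize}
\item The instances with $\lambda=0$ can be solved in polynomial time.
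\item All instances can be solved with polynomial memory.
\item The problem is PSPACE-hard for $\varepsilon=1/4$. More precisely, from a closed formula one can compute in polynomial time an instance such that $U_i(T,m)\le\frac1{10}$ if the formula is true, and $U_i(T,m)\ge\frac9{10}$ if it is false.
\end{itemize}
\end{Theorem}
\begin{Rem}
The boundary of $\Delta$ plays no role. By Proposition \ref{prop:lip}, mixing $m$ with a proportion $1/(100T)$ of the uniform distribution changes $U$ by at most $1/10$.
\end{Rem}

The first two points are proved in the appendix. The third one rests on the following construction.

\begin{Prop}\label{prop:embed}
Consider a local coin game whose coins are uniform in $\Fq$, and $\delta\in(0,1)$. In time polynomial in $n,J,q,|Z|$ and $1/\delta$, one can build data $(E,K,g,S,\lambda,T)$ such that, for explicit states $i(z_0)$ and distributions $m(x)$,
\[
1-\val(z_0,x)\le U_{i(z_0)}(T,m(x))\le1-\val(z_0,x)+3\delta\qquad\text{for all }z_0\in Z,\ x\in\Fq^n.
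\]
\end{Prop}
\begin{proof}
\textbf{Step 1: The registers.} Shocks are indexed by $r\in\Fq$, and we denote by $r_j$ the index of the $j$-th shock. A first family of states consists of the triples $(i,j,a)$ with $1-n\le i\le J$, $0\le j\le J$ and $a\in\Fq$. No edge leaves them. The shock $r$ sends $(i,j,a)$ to $(i,j+1,r)$ if $i=j+1$, and to $(i,\min(j+1,J),a)$ otherwise.

The measure $m(x)$ gives the mass $1/(n+J)$ to $(i,0,r_i)$ for each $i\le0$, and to $(i,0,0)$ for each $i\geq1$. The flow $(m_s)$ starting from $m(x)$ is moved only by the shocks. After $j\le J$ shocks, the mass carrying the index $i\le j$ is at $(i,j,r_i)$.\\

\textbf{Step 2: The board.} The other states are:
\begin{itemize}
\item open states $\langle j,z\rangle$, with $1\le j\le J$ and $z\in Z$;
\item closed states $[j,z,a]$, with $0\le j\le J$, $z\in Z$ and $a\in\Fq^{I_j}$, where $I_0=\emptyset$;
\item two states \emph{won} and \emph{lost}.
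\end{itemize}
We think of $a$ as the assertion that $r_i=a_i$ for all $i\in I_j$. There is an edge from $\langle j,z\rangle$ to $[j,z',a]$ when $\ell_j(z,z';a)=1$, and there is no other edge. Every shock sends $[j,z,a]$ to $\langle j+1,z\rangle$ if $j<J$, and to \emph{won} if $j=J$. It sends the open states to \emph{lost}, and it fixes \emph{won} and \emph{lost}. We set $g=0$ at \emph{won} and $g=1$ elsewhere, and $i(z_0)=[0,z_0,\emptyset]$.

Let $C$ be the matrix whose entry in the row $[j,z,a]$ and the column $(i,j',a')$ is $\lambda(n+J)$ if $i\in I_j$ and $a'\ne a_i$, all other entries being zero. We take
\[
K=\mathrm{Id}+C+C^{*},\qquad \lambda=\min\Big(\frac{\delta^2}{J^2},\frac1{2N(n+J)}\Big),\qquad T=\Big\lceil\frac{J+1}{\delta\lambda}\Big\rceil .
\]
The row sums of $C+C^*$ are at most $1/2$, so \eqref{eq:K} holds. A player starting from $i(z_0)$ stays on the board, where $m_s$ has no mass. For her, $(Km_s)_{X_s}$ is therefore $\lambda$ times the number of false equalities $r_i=a_i$ in her current state.\\

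\textbf{Step 3: The lower bound.} Fix a control, extended by $0$ after $T$. Let $\nu$ be the number of shocks before $T$ which find the player in a state with a false assertion. Since shocks have intensity $\lambda$, we have $\E\nu\le\E\int_0^T(Km_s)_{X_s}ds$.

Let $z_j$ be the position in her closed state just before the shock $j+1$, or a fixed position if she is not then in a closed state. The index $r_{j+1}$ is independent of what happens strictly before that shock, so \eqref{eq:val} applies. If $X_T$ is \emph{won}, then either $\nu\ge1$ or the $J$ moves are legal. Her cost is thus at least
\[
1-\PP(X_T=\text{\emph{won}})+\E\nu\ge1-\val(z_0,x).
\]

\textbf{Step 4: The upper bound.} In each open state, let the player jump with the rate $\alpha=\delta/J$ to the closed state given by an optimal strategy of the coin game, with true assertions. If there is no legal move, she does nothing. She pays nothing through $K$, and her expected control cost is at most $J\alpha/2\le\delta$. The probability that a shock comes before one of her jumps is at most $J\lambda/\alpha\le\delta$. By Markov's inequality, the probability that fewer than $J+1$ shocks occur before $T$ is at most $\delta$. We conclude with \eqref{eq:control}.
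\end{proof}

\begin{proof}[Proof of the third point of Theorem \ref{thm:finite}]
Apply Proposition \ref{prop:qbf} with a prime $q$ between $30J$ and $60J$. Then $\val(z^1,0)$ is $1$ if the formula is true, and at most $1/10$ if it is false. It remains to apply Proposition \ref{prop:embed} with $\delta=1/30$.
\end{proof}

\subsection{Approximation by neural networks}
One could hope that the solution is hard to find but easy to evaluate once a network has been trained, at least for most distributions. This is not the case. We call \emph{network} any map computed by a Boolean circuit. This includes ReLU networks with rational weights, whose size is counted in bits.

\begin{Cor}\label{cor:nn}
There is a sequence of games of the form above, with horizons $T_k$, solutions $U^k$ and probability measures $\pi_k$ on their simplices, such that the $k$-th game can be built and $\pi_k$ can be sampled in time polynomial in $k$, and the following holds. If there are networks $\widehat U^k$ of size polynomial in $k$ such that
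\[
\int|\widehat U^k(m)-U^k(T_k,m)|_\infty\,\pi_k(dm)\le\frac1{100},
\]
then $\mathrm{PSPACE}\subset\mathrm{P/poly}$.
\end{Cor}
\begin{proof}
We use the classical self-correction of polynomials \cite{GS,TV}. Let $\Psi_k$ define the words of length $k$ of a PSPACE-complete language. Apply Proposition \ref{prop:qbf} with $q$ between $30(n+J)$ and $60(n+J)$, and Proposition \ref{prop:embed} with $\delta=1/30$. Let $\pi_k$ be the law of $m(x)$ for $x$ uniform in $\Fq^n$.

Outside a proportion $1/40$ of the points $x$, the error at $m(x)$ is less than $2/5$. Then $P(x)$ is the only $v$ such that $\widehat U^k_{i(z^v)}(m(x))<1/2$. We thus have a circuit of polynomial size which computes $P$ on all but $1/40$ of $\Fq^n$.

Let now $x$ be any point and $y$ be uniform. Each point $x+ty$, $t\ne0$, is uniform. With probability at least $9/10$, the circuit is therefore wrong on at most a quarter of them. The polynomial $t\mapsto P(x+ty)$ has degree at most $3n\le q/10$, so the Berlekamp--Welch algorithm then recovers it in polynomial time, and with it $P(x)$. Taking the majority of polynomially many trials and fixing the random choices gives a circuit which is correct on all Boolean inputs.
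\end{proof}

\section{Master equations on the set of probability measures}\label{sec:torus}
\subsection{Setting and notation}
We now show that neither jumps nor a large individual state space are needed. Consider, on $(0,T)\times\T^3\times\mathcal P(\T^3)$, the equation
\begin{equation}\label{eq:mfgc}
\begin{aligned}
\partial_tU&+\tfrac12|\nabla_xU|^2-2\Delta_xU+\int\nabla_xU(t,y,m)\cdot D_mU(t,x,m,y)\,m(dy)\\
&-2\int(\mathrm{div}_y+\mathrm{div}_x)D_mU(t,x,m,y)\,m(dy)\\
&-\iint\mathrm{Tr}\,D^2_{mm}U(t,x,m,y,y')\,m(dy)m(dy')=F(x,m),
\end{aligned}
\end{equation}
with $U(0,x,m)=G(x)$. This is the equation with common noise of \cite[Section 3]{BLL}, with all intensities equal to $1$. We write $\langle\varphi,m\rangle=\int\varphi\,dm$, and we fix an arbitrary integer $k_0\geq1$.

\begin{Def}
The data $(F,G)$ have size $N$ if:
\begin{itemize}
\item $F$ is monotone, that is $\langle F(\cdot,m)-F(\cdot,m'),m-m'\rangle\ge0$ for all $m,m'$.
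\item $F(x,m)=F_0(x,\langle\varphi_1,m\rangle,\dots,\langle\varphi_N,m\rangle)$, where $F_0$, the $\varphi_i$ and $G$ are smooth, and their derivatives of order at most $k_0$ are bounded by $N$ on the range of their arguments.
\end{itemize}
\end{Def}

By \cite[Theorem 2.4.5]{CDLL}, the second order master equation has a unique classical solution when the couplings are smooth and monotone and the Hamiltonian is smooth, Lipschitz and satisfies $0<D^2_{pp}H\le C$. This covers \eqref{eq:mfgc}. Indeed, the control interpretation gives $|\nabla_xU|\le\|\nabla G\|_\infty+T\|\nabla_xF\|_\infty$ for any such Hamiltonian independent of $x$, so that $|p|^2/2$ can be modified outside a ball. In particular $\nabla_xU$ is a global Lipschitz solution in the sense of \cite{BLL}.

Let $B$ and $W$ be independent Brownian motions in $\R^3$ and $\mathcal N=\sqrt2(B+W)$. In equilibrium, $m_t$ is the law given $W$ of the solution of $dX_t=-\nabla_xU(T-t,X_t,m_t)dt+d\mathcal N_t$, where $X_0$ has law $m_0$. By It\^o's formula, $U(T,x,m_0)$ is the minimal cost of a player who starts from $x$, chooses her drift $\gamma$ and pays $\int_0^T(\frac12|\gamma_t|^2+F(X_t,m_t))dt+G(X_T)$. The minimum is attained by the equilibrium feedback.

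\subsection{The main result}
An \emph{evaluation} of $F$ returns its exact value, and those of its derivatives, at a point $(x,m)$ chosen by the algorithm.

\begin{Theorem}\label{thm:torus}
The following holds for \eqref{eq:mfgc}.
\begin{itemize}
\item Approximating $U(T,x,m)$ up to $1$ is PSPACE-hard. More precisely, from a closed formula one can compute in polynomial time $T\le1$, a point $x$, a finitely supported measure $m$, and polynomial time programs for data of polynomial size, such that $U(T,x,m)\le-2$ if the formula is true and $U(T,x,m)\ge2$ if it is false.
\item There is $c>0$ such that, for every large $N$, there are $T\le1$, $x$, $m$, $G$ and a family of couplings $F$, the data having size $N$, with the following property. A randomized algorithm which, for each $F$ in the family, finds $U(T,x,m)$ up to $1$ with probability at least $2/3$, needs $2^{N^c}$ evaluations of $F$ in the worst case.
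\end{itemize}
\end{Theorem}

Coins will be read on the increments of $W$. Given $Q<q$, let $r(\xi)\in\{1,\dots,Q\}\subset\Fq$ be the residue of $\lceil Q\xi\rceil$ modulo $Q$. We take $r_j=r(\xi_j)$, where the $\xi_j$ are independent standard Gaussian variables. The density of $\xi_j$ modulo $1$ is at most $2$, so that $p\le2/Q$.

\begin{Prop}\label{prop:torus}
Consider a game with these coins, without input, with $J$ rounds and $\zeta$ positions. There are $T\le1$, $x$, $m$ and data $(F,G)$, of size polynomial in $J,Q,\zeta$, such that
\[
\val=1\ \Longrightarrow\ U(T,x,m)\le-2,\qquad\val\le\tfrac1{10}\ \Longrightarrow\ U(T,x,m)\ge2 .
\]
The construction is explicit and only $F$ depends on the rules. Each evaluation of $F$ requires the rules along a single sequence $(r_1,\dots,r_J)$.
\end{Prop}
\begin{proof}
We work on the torus $(\R/D\mathbb Z)^3$, with the horizon $T=4J$. The change of variables $(t,x)\to(t/D^2,x/D)$, which multiplies $F$ by $D^2$ and does not change the values of $U$, brings us back to $\T^3$. The parameters are chosen in the order $A,h,a,\mu,\beta,\Lambda,\eta,\rho$, and $D=\rho^3$. Each of them, and its inverse, is polynomial in $J,Q,\zeta$ and in the previous ones.

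We identify $Z$ with $\{1,\dots,\zeta\}$. Round $j$ starts at the time $t_j=4(j-1)$, and we set $\xi_j=W^3_{t_j+1}-W^3_{t_j}$.\\

\textbf{Step 1: A control problem in the plane.} For $y\in\R^2$, let $y^{[j]}$ be $y_1$ if $j$ is odd and $y_2$ if $j$ is even. This coordinate will hold the position $z_j$. We fix smooth functions from $\R$ to $[0,1]$ as follows:
\begin{itemize}
\item $w=0$ at distance at most $1/8$ from $Z$, and $w=1$ at distance at least $1/4$;
\item $\psi=1$ on $[-\frac13,\frac13]$, with support in $(-\frac12,\frac12)$;
\item $o=1$ on $[1,2]$, with support in $(\frac12,\frac52)$;
\item $\kappa=1$ on $[3,\frac72]$, with support in $(\frac52,4)$;
\item $\chi$ is $1/Q$-periodic, vanishes near $\mathbb Z/Q$, and equals $1$ at distance at least $1/(40JQ)$ from $\mathbb Z/Q$. In particular $\PP(\chi(\xi_j)\ne1)\le1/(10J)$.
\end{itemize}
For $e=(j,z,z')\in\{1,\dots,J\}\times Z^2$, define
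\[
\begin{aligned}
\varphi_e(t,y)&=\kappa(t-t_j)\,\psi(y^{[j-1]}-z)\,\psi(y^{[j]}-z'),\\
\gamma_e(\xi)&=\big(1-\ell_j(z,z';r(\xi_1),\dots,r(\xi_j))\big)\prod_{i\le j}\chi(\xi_i),\\
\Pi(t,y,\xi)&=\sum_{k=1,2}\Big(1-\sum_{j\equiv k\ (\mathrm{mod}\ 2)}o(t-t_j)\Big)w(y_k)+\sum_e\varphi_e(t,y)\gamma_e(\xi).
\end{aligned}
\]
The first sum in $\Pi$ puts walls between positions, and opens them for $y^{[j]}$ during a part of round $j$. The second one penalizes illegal moves. The $\gamma_e$ are smooth because $\chi$ vanishes near the jumps of $r$. We have $\sum_e\varphi_e\le1$ and $0\le\Pi\le3$. The Lipschitz constants of $\gamma_e$ and $\Pi$ have polynomial bounds which do not depend on the rules. Finally, $\Pi(t,y,\xi)$ depends on $\xi_j$ only if $t\ge t_j+2$.

Set $A=10J\zeta^2$ and $h=10^4A^2$. Choose $a\ge1$ such that the event $\Omega_0=\{\sup_{t\le T}|\mathcal N_t|\le a/100\}$ has probability at least $1-1/(6hT)$. For a control $\alpha$ with values in $\R^3$, let $Y_t-a(z_0,z_0)$ be the last two components of $\int_0^t\alpha\,ds+\mathcal N_t$, and
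\[
\mathcal J(\alpha)=\E\int_0^T\Big(\frac12|\alpha_t|^2+a^2h\,\Pi(t,Y_t/a,\xi)\Big)dt .
\]
We claim that
\begin{equation}\label{eq:ideal}
\val=1\ \Longrightarrow\ \inf\mathcal J\le\tfrac1{10}a^2A,\qquad\val\le\tfrac1{10}\ \Longrightarrow\ \inf\mathcal J\ge\tfrac7{10}a^2A .
\end{equation}

Assume that $\val=1$. At the time $t_j+1$, the position $z_j$ of a winning strategy is known. During $[t_j+1,t_j+2]$, we use the constant control which would bring $Y^{[j]}/a$ to $z_j$ in the absence of noise, and we use no control at other times. This costs at most $a^2J\zeta^2/2$, and $\Pi=0$ along the path on $\Omega_0$. Hence $\mathcal J\le a^2(J\zeta^2+1)/2\le a^2A/10$.

Conversely, take any control. Write $y=Y/a$ and let $z_j$ be the position nearest to $y^{[j]}$ at the time $4j$. Since $\xi_{j+1}$ is independent of the past at that time, \eqref{eq:val} applies. Consider an outcome in $\Omega_0$ such that all the $\chi(\xi_j)$ equal $1$ and the integral in $\mathcal J$ is less than $a^2A$. On a time interval of length $A/h$, the path $y$ moves by at most $\sqrt{2A^2/h}+\frac2{100}<\frac1{12}$.

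The wall of $y^{[j]}$ has full height during $[t_j+\frac52,t_j+\frac{17}2]\cap[0,T]$, for $0\le j\le J$. If $y^{[j]}$ were at distance at least $1/3$ from $Z$ at such a time, we would have $\Pi\ge1$ during a time $A/h$, which costs $a^2A$. Hence $|y^{[j]}-z_j|<1/3$ on this whole interval. It follows that $\varphi_e=1$ along the path during $[t_j+3,t_j+\frac72]$, for $e=(j,z_{j-1},z_j)$. As $h/2\ge A$, this move has to be legal. The integral is thus less than $a^2A$ with probability at most $\val+\frac1{10}+\frac1{10}$, which proves \eqref{eq:ideal}.\\

\textbf{Step 2: The data.} Let $c_0=D/(4T)$. For $0\le k\le T$, the \emph{lane} $k$ is the set of points $x=(x_1,y^k+y)$ with $-\rho\le x_1\le D/4+\rho$ and $|y|\le\rho$, where $y^k=(kD/(T+1),0)$. In a lane we use the coordinates $s=x_1/c_0$, which will serve as a clock, and $y$. Functions defined in a lane are extended to the torus by means of a smooth cutoff with values in $[0,1]$, equal to $1$ near that lane. For $\rho$ large, these cutoffs can be taken with disjoint supports.

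Let $\theta:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, with $|\theta'|\le2$. For $\mu\ge1$, define
\[
V=-c_0x_1+\frac\mu2\,\theta(\mu(s-k))\,y_2^2\ \text{ in the lane }k<T,\qquad V=-c_0x_1\ \text{ in the lane }T.
\]
The drift $-\nabla V$ makes the clock run at unit speed. In the lane $k<T$, it also keeps $y_2$ close to $0$ until the time $k$, and then releases it.

Let $b$ be smooth, odd and $1$-Lipschitz, with $|b|\le\beta$ and $b(v)=v$ for $|v|\le\beta/2$. Then $|b(v)-v|\le2v^2/\beta$. Let $b_k=b(y_2)$ in the lane $k<T$, and
\[
\widehat\xi_j(m)=\frac T{\sqrt2}\,\langle b_{t_j}-b_{t_j+1},m\rangle .
\]
We regard $\Pi(s,y/a,\xi)$ and $\varphi_e(s,y/a)$ as functions in the lane $T$, and denote their extensions by $\Pi(x,\xi)$ and $\varphi_e(x)$. We set
\[
\widetilde F(x,m)=a^2h\,\Pi(x,\widehat\xi(m))+\eta\sum_e\varphi_e(x)\langle\varphi_e,m\rangle+\Lambda\sum_{k<T}b_k(x)\langle b_k,m\rangle,
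\]
\[
F=\widetilde F+\tfrac12|\nabla V|^2-2\Delta V,\qquad G=V.
\]

Let $L_0$ be a bound, valid for all rules, on the Euclidean Lipschitz constant of the map $(\langle b_k,m\rangle)_k\mapsto(a^2h\gamma_e(\widehat\xi(m)))_e$. Given $m$ and $m'$, let $u=(\langle\varphi_e,m-m'\rangle)_e$ and $u'=(\langle b_k,m-m'\rangle)_k$. Then
\[
\langle F(\cdot,m)-F(\cdot,m'),m-m'\rangle\ge-L_0|u||u'|+\eta|u|^2+\Lambda|u'|^2 .
\]
We take $\eta\geq L_0^2/(4\Lambda)$, so that $F$ is monotone. Note that $|\widetilde F|\le M_0:=3a^2h+\eta+\Lambda\beta^2$, which does not depend on $\rho$.

Let $x^k=(0,y^k)$ for $k<T$, and $x^T=(0,y^T+a(z_0,z_0))$. The initial distribution is $m_0=\frac1T\sum_{k<T}\delta_{x^k}$, and $(m_t)$ is the corresponding equilibrium. Writing the drift of a player as $-\nabla V+\alpha$ and applying It\^o's formula to $V$, we get
\begin{equation}\label{eq:gauge}
U(T,x,m_0)-V(x)=\min_\alpha\E\int_0^T\Big(\frac12|\alpha_t|^2+\widetilde F(X_t,m_t)\Big)dt,
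\end{equation}
where $dX_t=(\alpha_t-\nabla V(X_t))dt+d\mathcal N_t$ and $X_0=x$. Moreover, $m_t$ is the average over $k<T$ of the laws given $W$ of the optimal trajectories $X^k_t$ starting from $x^k$.\\

\textbf{Step 3: Players stay in their lanes.} From now on, the constants in $O(\cdot)$ are polynomial in the parameters chosen before $\rho$. By comparison with $\alpha=0$, both in \eqref{eq:gauge} and in $\inf\mathcal J$, we may restrict ourselves to controls such that $\E\int_0^T|\alpha|^2dt\le4TM_0$.

Consider such a control and a trajectory starting from $x^k$, $k\le T$. Let $\tau$ be the first time at which $|x_1-c_0t|\geq\rho$ or $|y|\geq\rho$, and let $M_t=\int_0^t\alpha\,ds+\mathcal N_t$. Before $\tau$, the trajectory is in the lane $k$ and
\begin{equation}\label{eq:clock}
|s_t-t|\le\rho/c_0=O(\rho^{-2}),\qquad|\partial_{x_1}V+c_0|\le\mu^2\rho^2/c_0=O(\rho^{-1}).
\end{equation}
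Also, $dy_1=dM^2$ and $dy_2=-\omega_ty_2\,dt+dM^3$ with $\omega_t\ge0$, and $\omega=0$ if $k=T$. By variation of constants and an integration by parts, $y_2$ stays within $2\sup|M|$ of its initial value. For $\rho$ large, $\tau\le T$ thus implies $\sup_{t\le T}|M_t|\ge\rho/4$. By the inequalities of Doob and Chebyshev,
\begin{equation}\label{eq:exit}
\PP(\tau\le T)=O(\rho^{-2}).
\end{equation}

\textbf{Step 4: The population records the noise.} Let $k<T$ and let $\alpha$ be the control of $X^k$. We have $\widetilde F\ge-\Lambda\beta^2$ everywhere, and $\widetilde F\le\Lambda\beta^2$ in the lane $k$. Comparing with the zero control and using \eqref{eq:exit}, we obtain $\E\int_0^T|\alpha|^2dt\le4T\Lambda\beta^2+O(\rho^{-2})$. Hence
\[
\E\int_0^T|\alpha_t|dt\le2T\beta\sqrt\Lambda+O(\rho^{-1}).
\]
Let $v$ solve $dv_t=-\mu\theta(\mu(t-k))v_tdt+d\mathcal N^3_t$ with $v_0=0$. The coordinate $y_2$ of $X^k$ solves the same equation with the additional drift $\alpha^3$, and with $s_t$ in place of $t$. By \eqref{eq:clock}, this replacement changes the drift by at most $2\mu^2|s_t-t|\rho=O(\rho^{-1})$ before $\tau$. As the equation for $v$ is contracting,
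\[
|y_2(t)-v_t|\le\int_0^T|\alpha_u|du+O(\rho^{-1})\qquad\text{for }t\le\tau\wedge T .
\]
For $t\ge k+1$, $v_t$ is the integral against $d\mathcal N^3_u$ of a deterministic kernel with values in $[0,1]$. This kernel equals $1$ for $u\ge k+1/\mu$, and is at most $e^{-\mu(k-u)}$ for $u\le k$. Thus $\E|v_t-(\mathcal N^3_t-\mathcal N^3_k)|^2\le6/\mu$. Using the properties of $b$ and \eqref{eq:exit}, we deduce that, for $t\ge k+1$,
\[
\E\big|b_k(X^k_t)-(\mathcal N^3_t-\mathcal N^3_k)\big|\le\varepsilon_0+O(\rho^{-1}),\qquad\varepsilon_0:=\sqrt{6/\mu}+\frac{8T}\beta+2T\beta\sqrt\Lambda .
\]
The expectation of $\mathcal N^3_t-\mathcal N^3_k$ given $W$ is $\sqrt2(W^3_t-W^3_k)$. The trajectories $X^l$, $l\ne k$, contribute to $\langle b_k,m_t\rangle$ only after leaving their lanes. The same is true of all the $X^l$ for $\langle\varphi_e,m_t\rangle$. Therefore
\begin{equation}\label{eq:read}
\E|\widehat\xi_j(m_t)-\xi_j|\le2\varepsilon_0+O(\rho^{-1})\ \text{ for }t\ge t_j+2,\qquad\E\langle\varphi_e,m_t\rangle=O(\rho^{-2})\ \text{ for all }t.
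\end{equation}

\textbf{Step 5: Conclusion.} Consider a player starting from $x^T$, with a control as in Step 3. Before $\tau$, her coordinate $y$ is the process $Y$ of Step 1, and
\[
\widetilde F(X_t,m_t)=a^2h\,\Pi(s_t,Y_t/a,\widehat\xi(m_t))+\eta\sum_e\varphi_e(X_t)\langle\varphi_e,m_t\rangle .
\]
We first replace $s_t$ by $t$, thanks to \eqref{eq:clock}. We then replace $\widehat\xi(m_t)$ by $\xi$ and drop the last sum, thanks to \eqref{eq:read}. The event $\{\tau\le T\}$ is handled by \eqref{eq:exit}. Her cost in \eqref{eq:gauge} thus differs from $\mathcal J(\alpha)$ by at most
\[
2a^2hTJ\|\chi'\|_\infty\,\varepsilon_0+O(\rho^{-1}).
\]
We choose $\mu$, $\beta$ and then $\Lambda$ so that the first term is at most $1/2$. This determines $\eta$. We finally choose $\rho$ so that the second term is at most $1/2$ and $D^2\ge T$. Since $V(x^T)=0$, we have shown that
\[
|U(T,x^T,m_0)-\inf\mathcal J|\le1 .
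\]
As $a^2A\ge10$, the two implications of the Proposition follow from \eqref{eq:ideal}, once the constant $\frac4{10}a^2A$ is subtracted from $G$.

The coupling depends on $J\zeta^2+T$ moments. All the functions above are built from fixed cutoffs and parameters of polynomial size, so the data have polynomial size. The rules enter only through the $\gamma_e(\widehat\xi(m))$. Near a given $m$, each $\gamma_e$ either vanishes or involves only the sequence $(r(\widehat\xi_j(m)))_j$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Take $Q=60J$ and a prime $q\in(Q,2Q]$, so that $3Jp\le1/10$. For the first point, apply Proposition \ref{prop:torus} to the game of Proposition \ref{prop:qbf}, started from $z^1$, the input $0$ being absorbed in the rules.

For the second point, apply it to the games of Proposition \ref{prop:secret}, where $\omega$ ranges over the sharings of $0$ and of $1$. An approximation of $U(T,x,m)$ up to $1$ reveals the secret, while an evaluation of $F$ can be answered from one value of $\omega$. Hence $2^{J-1}$ evaluations are needed. The size of the data is at most $J^C$ for some $C$ and all large $J$, and we take $J=\lfloor N^{1/C}\rfloor$.
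\end{proof}

\section{Comments and perspectives}\label{sec:comments}
\subsection{Consequences for numerical computations}
The uniqueness result of \cite{BLL} identifies a Lipschitz solution once it has been found. Theorem \ref{thm:finite} shows that, unless $\mathrm P=\mathrm{PSPACE}$, monotonicity, a potential and a polynomial Lipschitz bound are together not enough to find it efficiently. A general guarantee has to use further structure, or to degrade faster than any polynomial in the size of the problem.

These are worst case statements, in which the horizon (Section \ref{sec:finite}) or the derivatives of the data (Section \ref{sec:torus}) grow polynomially. They say nothing about a given model, nor about classes in which all these quantities are fixed. The polynomial Lipschitz bound, and the polynomial algorithm without common noise, are proved here only for a finite state space. We do not know whether Theorem \ref{thm:torus} holds in dimensions $1$ and $2$, or for couplings which are linear in $m$.

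\subsection{The best reply}
In our examples, the evolution of the population is easy to simulate. What is hard is the value of one player facing this evolution, that is, the best reply operator discussed in \cite[Section 4.2]{BLL}. The obstruction therefore comes before the search for a fixed point, and affects any procedure which uses best replies, such as fictitious play. In this sense, our results give a rigorous form to the objection of \cite{MR} to rational expectations under common noise.

\subsection{Multistage stochastic linear programs}
Dyer and Stougie \cite{DS} proved that multistage stochastic programs are PSPACE-hard when the decisions affect the law of the noise. Proposition \ref{prop:qbf} covers the standard case, which they left open.

\begin{Cor}
It is PSPACE-hard to approximate up to $1/4$ the value of a multistage stochastic linear program. This holds even if the value lies in $[0,1]$, only the right-hand sides are random, and they are independent from stage to stage.
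\end{Cor}
\begin{proof}
Take the local game used for Theorem \ref{thm:finite}. At stage $j$, the variables $x^j_{i,a}$, $i\le j$, $a\in\Fq$, satisfy $x^j_{j,a}=1_{\{r_j=a\}}$ and $x^j_{i,a}=x^{j-1}_{i,a}$ for $i<j$, where $x^0$ encodes the input. For each $(z,z',a)$ with $\ell_j(z,z';a)=1$, there is a variable $y_j(z,z',a)\ge0$, constrained by $y_j(z,z',a)\le x^j_{i,a_i}$ for $i\in I_j$. The total flow $y_j$ out of $z$ is at most the total flow $y_{j-1}$ into $z$, which for $j=1$ means $1_{\{z=z_0\}}$. We maximize the expected total flow at stage $J$. By backward induction, a unit of flow at $z$ after stage $j$ is worth $v_j(z;r_{\le j})$. The optimal value is thus that of the game.
\end{proof}

\appendix
\section{Proof of the upper bounds in Theorem \ref{thm:finite}}
\subsection{Polynomial time without common noise}
We use fictitious play in its conditional gradient form \cite{CH,LP}, and check that the constants are polynomial. Let $\mathcal C$ be the set of pairs $(\mu,c)$, where $(\mu_s)_{s\le T}$ is the flow of laws of a player with initial law $m$ under a possibly randomized control, and $c$ is her expected cost without the term in $K$. This set is convex. Let
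\[
\mathcal E(\mu,c)=c+\frac12\int_0^T\langle K\mu_s,\mu_s\rangle ds .
\]
By \eqref{eq:control}, the equilibrium $(\mu^*,c^*)$ minimizes $c+\int_0^T\langle K\mu^*_s,\mu_s\rangle ds$ over $\mathcal C$. Hence
\[
e(\mu,c):=\mathcal E(\mu,c)-\mathcal E(\mu^*,c^*)\ge\frac14\int_0^T|\mu_s-\mu^*_s|_2^2ds .
\]
Start from the zero control. Given $(\mu^k,c^k)$, let $(\bar\mu,\bar c)$ minimize $c+\int_0^T\langle K\mu^k_s,\mu_s\rangle ds$ over $\mathcal C$ up to $\delta$. Define $(\mu^{k+1},c^{k+1})=(1-\gamma)(\mu^k,c^k)+\gamma(\bar\mu,\bar c)$ with $\gamma=2/(k+2)$. By convexity and \eqref{eq:K}, the errors $e_k=e(\mu^k,c^k)$ satisfy
\[
e_{k+1}\le(1-\gamma)e_k+\gamma\delta+\tfrac32T\gamma^2,
\]
so that $e_k\le\delta+6T/(k+2)$ for $k\ge1$. The value of a player facing $\mu^k$ differs from $U(T,m)$ by at most $3\sqrt{Te_k}$. Polynomially many iterations therefore suffice, with $1/\delta$ polynomial.

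Each iteration is a control problem for a chain with $N$ states. Its value is bounded by $1+\frac32T$, so the optimal rates are at most $2+3T$, and all the flows $\mu^k$ are Lipschitz in time with a polynomial constant. The backward equation is nonexpansive for $|\cdot|_\infty$ and the forward one for $|\cdot|_1$. The explicit Euler scheme, with an inverse polynomial step and polynomially many digits, thus gives the value, $\delta$-optimal rates and their flow of laws with any inverse polynomial accuracy. The error made on $\mu^k$ only adds to $\delta$.

\subsection{Polynomial memory}
By Proposition \ref{prop:lip} and \eqref{eq:char}, $U$ is bounded and Lipschitz in $(t,m)$ on $[0,T]\times\Delta$ with polynomial constants. The same holds for $B$ and $\Theta$ on the range of $U$. Let $h$ be a negative power of $2$ and $t_0\in h\mathbb N$. For $t_0\le t\le t_0+h$ and $s\le t-t_0$, denote by $X(t,s,m)$ the characteristic in \eqref{eq:char}. Then
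\[
\begin{aligned}
X(t,s,m)&=m+\int_0^sB\big(X(t,u,m),U(t-u,X(t,u,m))\big)du,\\
U(t,m)&=U(t_0,X(t,t-t_0,m))+\int_0^{t-t_0}\Theta[U](t-u,X(t,u,m))du .
\end{aligned}
\]
Suppose that $U(t_0,\cdot)$ is available with an error $e^\circ$. We iterate this system, starting from $X=m$ and $U=0$. At each iteration we first update $X$, and we use the new $X$ in the term $U(t_0,\cdot)$. Integrals are replaced by Riemann sums of step $2^{-b}$. Results are projected, on $\Delta$ for $X$ and on the range given by Proposition \ref{prop:lip} for $U$, and rounded to $b$ digits within these sets.

Let $d_k$ and $e_k$ be the largest errors on $X$ and $U$ after $k$ iterations. Comparing each term with the exact one, and using only the Lipschitz bounds of the exact solution, we find a polynomial bound $L\geq1$ such that
\[
d_{k+1}\le hL(d_k+e_k)+L2^{-b},\qquad e_{k+1}\le e^\circ+Ld_{k+1}+hL(d_k+e_k)+L2^{-b}.
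\]
Take $h$ between $1/(12L^2)$ and $1/(6L^2)$. Then $d_{k+1}+e_{k+1}\le\frac12(d_k+e_k)+e^\circ+3L^22^{-b}$. After $b$ iterations, the error at the time $t_0+h$ is at most $2e^\circ+L'2^{-b}$, with $L'$ polynomial. The error at the time $T$ is thus at most $2^{T/h}L'2^{-b}$, which is less than $\varepsilon$ for a polynomial $b$.

No table of values is stored. Each value is recomputed by a recursive call when it is needed, and the Riemann sums are accumulated term by term. The depth of the recursion is $O(bT/h)$, and each call keeps polynomially many digits. The memory used is therefore polynomial.

\end{document}
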